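\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\zz}{\mathfrak z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\VQ}{V_{\mathbf Q(x)}}
\newcommand{\Hom}{\mathrm{Hom}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Clifford-like algebras and the existence and classification of $\phi$-coordinated modules}
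\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li, Tan and Wang identified the restricted modules for the Clifford-like algebra of Jing and Nie with the $\phi$-coordinated modules for one quantum vertex algebra of Zamolodchikov-Faddeev type. We treat the whole Karel-Li family $\VQ$ to which it belongs. We prove that $\VQ$ has a nonzero $\phi$-coordinated quasi module exactly when $\mathbf Q(x)$ is rational in $e^x$, and a nonzero $\phi$-coordinated module exactly when $q_{ij}(x)=c_{ij}e^{k_{ij}x}$ for an integer matrix $K=(k_{ij})$. The module correspondence is extended to all these cases. For fermionic generators we determine the category of all $\phi$-coordinated modules, graded or not. It is semisimple if and only if $\det(I-K)\ne0$, and it then has $|\det(I-K)|$ irreducible objects. The non-existence statements come from an obstruction that applies to every irreducible quantum vertex algebra of countable dimension.
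\end{abstract}

\section{Introduction}

In \cite{LTW}, Li, Tan and Wang investigated the algebra $\A$ defined by the relations
\begin{gather*}
Y(z)Y(w)+\frac wzY(w)Y(z)=0,\qquad Y^*(z)Y^*(w)+\frac wzY^*(w)Y^*(z)=0,\\
Y(z)Y^*(w)+\frac zwY^*(w)Y(z)=\delta\Big(\frac zw\Big),
\end{gather*}
which Jing and Nie \cite{JN} had found in their work on symplectic and orthogonal Schur functions. The main theorem of \cite{LTW} identifies the restricted $\A$-modules with the $\phi$-coordinated modules, where $\phi(x,z)=xe^z$, for an irreducible quantum vertex algebra $V_{\tilde\A}$. The irreducible $\N$-graded modules are shown there to be parametrized by $\C^\times$.

Correspondences of this kind go back to Li's treatment of a quantum $\beta\gamma$-system \cite{L3}. They have since been found for Ding-Iohara algebras \cite{LTW2}, for quantum affine algebras in the $\hbar$-adic setting \cite{Ko}, and, with quasi modules, at roots of unity \cite{K2}. A correspondence by itself does not say what the modules are, or whether a nonzero one exists. On the classification side, the analogue of Zhu's theory in \cite{L4} concerns $\N$-graded $\phi$-coordinated modules and assumes a constant braiding. Kong \cite{K1} classified the ordinary modules for $\hbar$-adic quantum lattice vertex algebras, and the answer agrees with Dong's answer \cite{D} in the undeformed case.

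Here we study both questions for the weak quantum vertex algebras $\VQ$ of Karel and Li \cite{KL}. These are attached to the $l\times l$ matrices $\mathbf Q(x)=(q_{ij}(x))$ over $\C[[x]]$ with $q_{ij}(x)q_{ji}(-x)=1$. The algebra $V_{\tilde\A}$ is the case $l=1$, $q_{11}(x)=-e^x$.

We describe the results in the order in which they are proved. We begin with a family of Clifford-like algebras $\A(\dd)$, which includes $\A$ and the algebra of Jing's Hall-Littlewood vertex operators \cite{J1}. Each has a nonzero restricted module. When the generators are fermionic, we prove that on \emph{every} restricted module they are vertex operators built from a Heisenberg algebra and a quantum torus (Theorem \ref{bosonization}). This determines the category of restricted modules (Theorem \ref{structure}). Already for $\A$ it gives more than \cite{LTW}: the irreducible restricted modules are parametrized by $\Z\times\C^\times$, and the Verma modules are irreducible.

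Next we consider an arbitrary irreducible quantum vertex algebra of countable dimension. We prove that a nonzero $\phi$-coordinated quasi module can exist only if the entries of the braiding lie in $\C(e^x)$. For a nonzero $\phi$-coordinated module they must lie in $\C[e^x,e^{-x},(e^x-1)^{-1}]$ (Theorem \ref{obstruction}).

Finally we identify restricted $\A(\dd)$-modules with $\phi$-coordinated quasi $\VQ$-modules of a specified type (Theorem \ref{correspondence}), and we combine the three results in Theorem \ref{main}. It says that $\VQ$ has a nonzero $\phi$-coordinated quasi module if and only if all $q_{ij}(x)$ lie in $\C(e^x)$, and a nonzero $\phi$-coordinated module if and only if
$$q_{ij}(x)=c_{ij}e^{k_{ij}x}\qquad\text{with }c_{ij}\in\C^\times,\ k_{ij}\in\Z .$$
In the latter case, if all $c_{ii}=-1$, the category of $\phi$-coordinated modules is a product, indexed by $\Z^l/(I-K)\Z^l$, of copies of the module category of a quantum torus on the lattice $\ker(I-K)$. So the number of irreducible modules depends on the deformation, in contrast with \cite{K1}.

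Several ideas come from earlier work. Section 3 rests on the boson-fermion correspondence \cite{F} and on the $Z$-operators of Lepowsky and Wilson \cite{LW}, which are also the tool in \cite{D}. For the Hall-Littlewood operators on their Fock space, versions of that correspondence were given by Jing \cite{J2} and by Necoechea and Rozhkovskaya \cite{NR}. Changing exchange relations by means of auxiliary operators is a device of \cite{LTW}, \cite{NR} and \cite{JKLT}; we use it to turn an unknown module into a Clifford module. Section 4 builds on Li's theorem \cite{L2} that irreducibility implies non-degeneracy in the sense of \cite{EK}. Its additional step is a form of non-degeneracy on $\phi$-coordinated modules along each line $x_1=\zeta x_2$.

Section 2 collects the background. Section 3 deals with the algebras $\A(\dd)$, Section 4 with the general obstruction, and Section 5 with $\VQ$.

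\section{Preliminaries}

This section fixes notation and states the known results that we use. The ground field is $\C$. We write $\N=\{0,1,2,\dots\}$ and $\delta(t)=\sum_{n\in\Z}t^n$. For a vector space $W$ we put $\E(W)=\Hom(W,W((x)))$ and
$$W((x_1,\dots,x_r))=W[[x_1,\dots,x_r]][x_1^{-1},\dots,x_r^{-1}].$$

A \emph{nonlocal vertex algebra} is a vector space $V$ with a vector $\vac$ and a linear map $V\to\E(V)$, $v\mapsto Y(v,x)=\sum v_nx^{-n-1}$, such that $Y(\vac,x)=1$, $Y(v,x)\vac\in v+xV[[x]]$, and
$$(z+x)^kY(u,z+x)Y(v,x)w=(z+x)^kY(Y(u,z)v,x)w$$
for $k$ large depending on $u,v,w$. With $\D v=v_{-2}\vac$ one has $Y(v,x)\vac=e^{x\D}v$ and $[\D,Y(v,x)]=\frac d{dx}Y(v,x)$. The next statement is from \cite{L1}.

\begin{prop}\label{skewprop}
Let $u,v,u^{(i)},v^{(i)}\in V$ and $s_i(x)\in\C((x))$ for $1\le i\le r$. The series
\begin{equation}\label{comm}
Y(u,x_1)Y(v,x_2)-\sum_is_i(x_2-x_1)Y(v^{(i)},x_2)Y(u^{(i)},x_1)
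\end{equation}
is killed by a power of $x_1-x_2$ if and only if
\begin{equation}\label{skew}
Y(u,z)v=\sum_is_i(-z)e^{z\D}Y(v^{(i)},-z)u^{(i)} .
\end{equation}
If this holds and all $s_i(x)\in\C[[x]]$, then \eqref{comm} equals $\sum_{n\ge0}\frac1{n!}Y(u_nv,x_2)\,\partial_{x_2}^nx_1^{-1}\delta(x_2/x_1)$.
\end{prop}

One calls $V$ a \emph{weak quantum vertex algebra} if every pair $u,v$ satisfies a relation \eqref{skew}. One calls $V$ \emph{irreducible} if $V\ne0$ and no nonzero proper subspace is stable under all the operators $u_n$. By \cite{L2}, an irreducible $V$ of countable dimension is non-degenerate. In particular, the map
$$g\otimes a\otimes b\mapsto g\,Y(a,x_1)Y(b,x_2)\vac$$
is injective on $\C((x_1))((x_2))\otimes V\otimes V$. A non-degenerate weak quantum vertex algebra is a quantum vertex algebra, with braiding $\mathcal S(x)(v\otimes u)=\sum_iv^{(i)}\otimes u^{(i)}\otimes s_i(x)$ (see \cite{EK}, \cite{L1}).

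\begin{lem}\label{density}
Let $V$ be an irreducible nonlocal vertex algebra of countable dimension.

{\rm(a)} For any vector space $U$, a nonzero subspace of $V\otimes U$ that is stable under all $u_n\otimes1$ contains $\vac\otimes b$ for some $b\ne0$.

{\rm(b)} If the tensors $a_i\otimes b_i$ are linearly independent and $\sum_ig_i(z)Y(a_i,z)b_i=0$ with $g_i\in\C((z))$, then all $g_i=0$.
\end{lem}

\begin{proof}
Since the dimension is countable, the commutant of the operators $u_n$ is $\C$. Hence (a) follows from Jacobson's density theorem. For (b), apply $e^{x_2\D}$ and put $z=x_1-x_2$. This gives $\sum_ig_i(x_1-x_2)Y(a_i,x_1)Y(b_i,x_2)\vac=0$, and non-degeneracy applies.
\end{proof}

We need a notation for products of two fields. Let $\mathbb K$ be the fraction field of $\C((x_1,x_2))$, let $\mathbb F=\C((x))((z))$, and set
$$W\{x_1,x_2\}=\mathbb K\otimes_{\C((x_1,x_2))}W((x_1,x_2)).$$
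Expansion of denominators embeds this space in $W((x_1))((x_2))$, and also in $W((x_2))((x_1))$. The substitution $x_1=xe^z$, $x_2=x$ is injective on $W((x_1,x_2))$, as one sees on each homogeneous component. It therefore extends to injections
$$\varepsilon:\mathbb K\to\mathbb F,\qquad\varepsilon:W\{x_1,x_2\}\to W((x))((z)).$$
Suppose that $a(x),b(x)\in\E(W)$ and that, for some nonzero $p\in\C[[x_1,x_2]]$,
\begin{equation}\label{compatible}
p(x_1,x_2)a(x_1)b(x_2)\in\Hom(W,W((x_1,x_2))).
\end{equation}
Then $\<a(x_1)b(x_2)\>=p^{-1}\otimes p\,a(x_1)b(x_2)$ is a map $W\to W\{x_1,x_2\}$ that does not depend on $p$. Exchanging the two variables gives $\<a(x_2)b(x_1)\>$. In this notation the definition of \cite{L3} reads as follows.

\begin{definition}
A \emph{$\phi$-coordinated quasi $V$-module} is a vector space $W$ with a linear map $V\to\E(W)$, $v\mapsto Y_W(v,x)=v(x)$, such that $\vac(x)=1_W$, every pair $u(x),v(x)$ satisfies \eqref{compatible} for some $p\ne0$, and
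\begin{equation}\label{axiom}
Y_W(Y(u,z)v,x)=\varepsilon\<u(x_1)v(x_2)\> .
\end{equation}
It is a \emph{$\phi$-coordinated module} if $p$ can always be taken to be a power of $x_1-x_2$.
\end{definition}

By \eqref{axiom}, the structure is determined by the fields of a generating set of $V$, and a linear map intertwining these fields is a homomorphism. Let $\theta$ be the involution of $W((x))((z))$ and of $\mathbb F$ given by $(x,z)\mapsto(xe^z,-z)$.

\begin{lem}\label{transfer}
In a $\phi$-coordinated quasi module,
\begin{equation}\label{opposite}
Y_W(e^{z\D}Y(v,-z)u,x)=\theta\big(Y_W(Y(v,z)u,x)\big)=\varepsilon\<v(x_2)u(x_1)\> .
\end{equation}
If $s_i(x)=g_i(e^x)$ with $g_i\in\C(t)$, then \eqref{skew} implies
\begin{equation}\label{trig}
\<u(x_1)v(x_2)\>=\sum_ig_i(x_2/x_1)\<v^{(i)}(x_2)u^{(i)}(x_1)\> .
\end{equation}
The converse holds when $Y_W$ is injective.
\end{lem}

\begin{proof}
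Taking $v=\vac$ in \eqref{axiom} gives $Y_W(e^{z\D}u,x)=Y_W(u,xe^z)$, whence the first equality in \eqref{opposite}. The second holds because $\theta$ interchanges $\varepsilon(x_1)$ and $\varepsilon(x_2)$. As $\varepsilon(x_2/x_1)=e^{-z}$, applying $Y_W(\cdot,x)$ to \eqref{skew} and applying $\varepsilon$ to \eqref{trig} produce the same identity.
\end{proof}

A subset $U$ of $\E(W)$ is \emph{quasi $\mathcal S_{trig}$-local} if for all $a(x),b(x)\in U$ there is a relation
$$p(x_1/x_2)a(x_1)b(x_2)=p(x_1/x_2)\sum_ig_i(x_2/x_1)b_i(x_2)a_i(x_1).$$
Here $p$ is a nonzero polynomial, $a_i(x),b_i(x)\in U$, and the finitely many $g_i$ are rational functions, expanded in $\C((x_1/x_2))$. The subset is \emph{$\mathcal S_{trig}$-local} if $p(t)$ can be taken to be a power of $t-1$. We use Theorem 5.4 of \cite{L3}:

\begin{thm}\label{generation}
A quasi $\mathcal S_{trig}$-local subset $U$ generates a weak quantum vertex algebra $\<U\>_e\subset\E(W)$, for which $W$ is a $\phi$-coordinated quasi module with $Y_W(a(x),z)=a(z)$. If $U$ is $\mathcal S_{trig}$-local, then $W$ is a $\phi$-coordinated module.
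\end{thm}

\section{Clifford-like algebras $\A(\dd)$}

In this section we define the algebras $\A(\dd)$ and construct restricted modules for them. In the fermionic case we then show that the construction gives all restricted modules.

Fix $l\ge1$. The indices $i,j$ run from $1$ to $l$, and $\sigma,\tau$ denote signs $\pm1$. A \emph{datum} is a triple $\dd=(C,K,F)$ of $l\times l$ matrices with entries
$$c_{ij}=c_{ji}^{-1}\in\C^\times,\qquad k_{ij}=k_{ji}\in\Z,\qquad f_{ij}(t)\in1+t\C[[t]].$$
We write $F=1$ when all $f_{ij}=1$. The data form an abelian group, in which $C$ and $F$ are multiplied entrywise and $K$ is added. Call $\dd$ \emph{even} if all $c_{ii}=1$, and \emph{fermionic} if all $c_{ii}=-1$. Define numbers $\gamma_{ij}(n)$ by
$$f_{ij}(t)=\exp\Big(-\sum_{n\ge1}\frac{\gamma_{ij}(n)}nt^n\Big),$$
and put
\begin{equation}\label{kappa}
\kappa_{ii}^{+-}=1,\qquad\kappa_{ii}^{-+}=-c_{ii},\qquad\kappa_{ij}^{\sigma\tau}=0\ \text{ otherwise}.
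\end{equation}

\begin{definition}
A \emph{restricted $\A(\dd)$-module} is a vector space $W$ with fields $X_i^\sigma(x)=\sum_nX_{i,n}^\sigma x^{-n}\in\E(W)$ such that
\begin{multline}\label{relation}
f_{ij}(x_2/x_1)^{-\sigma\tau}X_i^\sigma(x_1)X_j^\tau(x_2)\\
-\big(c_{ij}(x_2/x_1)^{k_{ij}}\big)^{\sigma\tau}f_{ji}(x_1/x_2)^{-\sigma\tau}X_j^\tau(x_2)X_i^\sigma(x_1)=\kappa_{ij}^{\sigma\tau}\,\delta(x_1/x_2).
\end{multline}
\end{definition}

For $F=1$ the components of \eqref{relation} are finite sums, and they define an associative algebra $\A(\dd)$. In general $\A(\dd)$ is a topological algebra, and only its restricted modules will be used. For $l=1$ and $\dd=(-1,1,1)$ we recover $\A$, with $X^+=Y$ and $X^-=Y^*$.

Given fields $X_i^\sigma(x)\in\E(W)$, set
$$N_{ij}^{\sigma\tau}(x_1,x_2)=(x_1-x_2)f_{ij}(x_2/x_1)^{-\sigma\tau}X_i^\sigma(x_1)X_j^\tau(x_2).$$

\begin{lem}\label{Nform}
The relations \eqref{relation} hold if and only if all $N_{ij}^{\sigma\tau}$ lie in $\Hom(W,W((x_1,x_2)))$ and
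\begin{align}
N_{ij}^{\sigma\tau}(x_1,x_2)&=-\big(c_{ij}(x_2/x_1)^{k_{ij}}\big)^{\sigma\tau}N_{ji}^{\tau\sigma}(x_2,x_1),\label{N1}\\
N_{ij}^{\sigma\tau}(x,x)&=\kappa_{ij}^{\sigma\tau}x.\label{N2}
\end{align}
\end{lem}

\begin{proof}
Multiplying \eqref{relation} by $x_1-x_2$ gives \eqref{N1}. Now assume \eqref{N1}. On each vector its left side is lower truncated in $x_2$ and its right side in $x_1$, so $N_{ij}^{\sigma\tau}\in\Hom(W,W((x_1,x_2)))$. The left side of \eqref{relation} is then the difference of the two expansions of $(x_1-x_2)^{-1}N_{ij}^{\sigma\tau}$. This difference is $x_2^{-1}\delta(x_1/x_2)N_{ij}^{\sigma\tau}(x_2,x_2)$, so \eqref{relation} is equivalent to \eqref{N2}.
\end{proof}

On a restricted module we can therefore define the \emph{currents}
\begin{equation}\label{current}
J_i(x)=\Big(x_1\frac\partial{\partial x_1}\big(x_1^{-1}N_{ii}^{+-}(x_1,x_2)\big)\Big)\Big|_{x_1=x_2=x}\in\E(W).
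\end{equation}
Their coefficients preserve submodules and commute with homomorphisms.

We now introduce the bosonic counterpart of $\A(\dd)$.

\begin{definition}
For an even datum $\ee=(C,K,F)$, let $\HH(\ee)$ be the algebra with generators $h_i(n)$ $(n\in\Z)$ and $T_i^{\pm1}$, and with relations
\begin{gather*}
[h_i(n),h_j(-n)]=n\gamma_{ij}(n)\quad(n\ge1),\\
[h_i(m),h_j(n)]=0\quad(m+n\ne0\text{ or }m=n=0),\\
T_iT_j=c_{ij}T_jT_i,\qquad[h_i(n),T_j]=-\delta_{n,0}k_{ij}T_j .
\end{gather*}
An $\HH(\ee)$-module is \emph{admissible} if the $h_i(0)$ are diagonalizable with integer eigenvalues and each vector is killed by all but finitely many monomials in the $h_i(n)$, $n\ge1$.
\end{definition}

Let $\T$ be the quantum torus defined by $T_iT_j=c_{ij}T_jT_i$. It has the basis $T^\alpha=T_1^{\alpha_1}\cdots T_l^{\alpha_l}$, $\alpha\in\Z^l$. The space
$$P(\ee)=\C[y_{i,n}\mid1\le i\le l,\ n\ge1]\otimes\T$$
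is an admissible module, on which $T_i$ acts by left multiplication and
$$h_i(-n)=y_{i,n},\qquad h_i(n)=n\sum_j\gamma_{ij}(n)\frac\partial{\partial y_{j,n}}\quad(n\ge1),\qquad h_i(0)T^\alpha=-(K\alpha)_iT^\alpha.$$
The vector $\pi_0=1\otimes1$ is killed by all $h_i(n)$ with $n\ge0$. On any admissible module set
\begin{gather*}
E_i(x)=\exp\Big(\sum_{n\ge1}\frac{h_i(-n)}nx^n\Big),\qquad E_i'(x)=\exp\Big(-\sum_{n\ge1}\frac{h_i(n)}nx^{-n}\Big),\\
Z_i(x)=x^{h_i(0)}T_i,\qquad\Gamma_i^\sigma(x)=E_i(x)^\sigma E_i'(x)^\sigma Z_i(x)^\sigma .
\end{gather*}

\begin{lem}\label{tensor}
Let $W$ be a restricted $\A(\dd)$-module, and let $P$ be an admissible $\HH(\ee)$-module with $\ee$ even. The fields $X_i^\sigma(x)\otimes\Gamma_i^\sigma(x)$ make $W\otimes P$ a restricted $\A(\dd\ee)$-module. Its currents are
$$J_i(x)\otimes1+1\otimes\sum_{n\in\Z}h_i(n)x^{-n}.$$
\end{lem}

\begin{proof}
Write $\ee=(C,K,F)$. The relations of $\HH(\ee)$ give
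\begin{align*}
E_i'(x_1)^\sigma E_j(x_2)^\tau&=f_{ij}(x_2/x_1)^{\sigma\tau}E_j(x_2)^\tau E_i'(x_1)^\sigma,\\
Z_i(x_1)Z_j(x_2)&=c_{ij}(x_2/x_1)^{k_{ij}}Z_j(x_2)Z_i(x_1).
\end{align*}
Hence the series $R_{ij}^{\sigma\tau}(x_1,x_2)=f_{ij}(x_2/x_1)^{-\sigma\tau}\Gamma_i^\sigma(x_1)\Gamma_j^\tau(x_2)$ equals
$$E_i(x_1)^\sigma E_j(x_2)^\tau E_i'(x_1)^\sigma E_j'(x_2)^\tau Z_i(x_1)^\sigma Z_j(x_2)^\tau .$$
It lies in $\Hom(P,P((x_1,x_2)))$ and satisfies
$$R_{ij}^{\sigma\tau}(x_1,x_2)=\big(c_{ij}(x_2/x_1)^{k_{ij}}\big)^{\sigma\tau}R_{ji}^{\tau\sigma}(x_2,x_1),\qquad R_{ii}^{+-}(x,x)=R_{ii}^{-+}(x,x)=1 .$$
The series $N$ for $W\otimes P$ is $N_{ij}^{\sigma\tau}\otimes R_{ij}^{\sigma\tau}$, and $\dd$ and $\dd\ee$ have the same constants \eqref{kappa}. So Lemma \ref{Nform} gives the first assertion.

Since $Z_i(x_1)Z_i(x_2)^{-1}=(x_1/x_2)^{h_i(0)}$, the value of $x_1\partial_{x_1}R_{ii}^{+-}$ at $x_1=x_2=x$ is $\sum_nh_i(n)x^{-n}$. Both $x_1^{-1}N_{ii}^{+-}$ and $R_{ii}^{+-}$ equal $1$ on the diagonal. The Leibniz rule now gives the currents.
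\end{proof}

\begin{cor}\label{existence}
For every datum $\dd$ there is a nonzero restricted $\A(\dd)$-module.
\end{cor}

\begin{proof}
Write $\dd=\dd_1\ee$, where $\ee$ is even, $\dd_1=(C_1,0,1)$, and the off-diagonal entries of $C_1$ are $1$. Then $\A(\dd_1)$ is a tensor product of Weyl and Clifford algebras. Tensor its Fock module with $P(\ee)$.
\end{proof}

For the remainder of the section $\dd=(C,K,F)$ is fermionic. Consider the special datum
$$\mathbf s=\Big(\big((-1)^{\delta_{ij}}\big),\ I,\ \big((1-t)^{-\delta_{ij}}\big)\Big).$$
The space $\C$ with all $X_i^\sigma(x)=1$ is a restricted $\A(\mathbf s)$-module with zero currents. Indeed, $N_{ij}^{\sigma\tau}$ equals $x_1-x_2$ if $i\ne j$. If $i=j$, it equals $(x_1-x_2)^2/x_1$ for $\sigma=\tau$ and $x_1$ for $\sigma\ne\tau$. These series satisfy \eqref{N1} and \eqref{N2}.

Put $\bar\dd=\dd\mathbf s^{-1}$, an even datum. By Lemma \ref{tensor}, every admissible $\HH(\bar\dd)$-module is a restricted $\A(\dd)$-module with
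\begin{equation}\label{functor}
X_i^\sigma(x)=\Gamma_i^\sigma(x),\qquad J_i(x)=\sum_nh_i(n)x^{-n}.
\end{equation}
The central result of this section is the converse.

\begin{thm}\label{bosonization}
For a fermionic datum $\dd$, formula \eqref{functor} defines an isomorphism from the category of admissible $\HH(\bar\dd)$-modules onto the category of restricted $\A(\dd)$-modules.
\end{thm}

\begin{proof}
The operators $h_i(n)$ are recovered from the fields $X_i^\sigma(x)$ by \eqref{current}. Then $T_i^\sigma$ is recovered by putting $x=1$ in
$$Z_i(x)^\sigma=E_i(x)^{-\sigma}X_i^\sigma(x)E_i'(x)^{-\sigma}.$$
So the $\A(\dd)$-action determines the $\HH(\bar\dd)$-action, and the two have the same submodules and homomorphisms. It remains to show that every restricted module $W$ arises in this way.

We start with the classical case $\dd_0=\big(((-1)^{\delta_{ij}}),0,1\big)$, in which $\A(\dd_0)$ is a tensor product of $l$ Clifford algebras. Let $w\in W$, and choose $m\ge0$ with $X_{i,n}^\sigma w=0$ for $n>m$. The $X_{i,n}^\sigma$ with $|n|\le m$ generate a full matrix algebra $\mathcal C_m$. Hence $\mathcal C_mw$ is generated by vectors killed by $X_{i,n}^+$ for $0\le n\le m$ and by $X_{i,n}^-$ for $1\le n\le m$. Each $X_{i,n}^\sigma$ with $n>m$ commutes or anticommutes with each generator of $\mathcal C_m$, so it kills $\mathcal C_mw$. Thus $W$ is a sum of quotients of the fermionic Fock module. That module is irreducible, so $W$ is a direct sum of copies of it.

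In $\HH(\bar\dd_0)$ we have $[h_i(n),h_j(-n)]=n\delta_{ij}$ and $[h_i(0),T_j]=\delta_{ij}T_j$. So $P(\bar\dd_0)$ is irreducible over $\HH(\bar\dd_0)$, hence over $\A(\dd_0)$, and it must be the Fock module. This proves the theorem for $\dd_0$.

Now let $\dd$ be any fermionic datum. Put $\ee=\dd_0\dd^{-1}$, which is even, and $P=P(\ee)$. By Lemma \ref{tensor}, $\hat W=W\otimes P$ is a restricted $\A(\dd_0)$-module. It therefore comes from an admissible $\HH(\bar\dd_0)$-module, whose operators we mark with hats. Operators on $P$ carry a superscript $P$. Define $h_i(n)$ on $W$ by $J_i(x)=\sum_nh_i(n)x^{-n}$. Comparing currents gives
\begin{equation}\label{hsum}
\hat h_i(n)=h_i(n)\otimes1+1\otimes h_i^P(n).
\end{equation}
Since $\bar\dd_0=\bar\dd\ee$, taking commutators in \eqref{hsum} shows that the $h_i(n)$ satisfy the relations of $\HH(\bar\dd)$ among themselves. For $n\ge0$ we have $\hat h_i(n)(w\otimes\pi_0)=h_i(n)w\otimes\pi_0$. So both admissibility conditions pass from $\hat W$ to $W$.

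Consequently $E_i(x)$ and $E_i'(x)$ are defined on $W$. By \eqref{hsum}, the corresponding series on $\hat W$ are the tensor products of those on $W$ and on $P$. Set
$$S_i^\sigma(x)=E_i(x)^{-\sigma}X_i^\sigma(x)E_i'(x)^{-\sigma}\in\E(W).$$
Removing the exponentials from $X_i^\sigma(x)\otimes\Gamma_i^{\sigma,P}(x)=\hat\Gamma_i^\sigma(x)$, we obtain
\begin{equation}\label{Zsplit}
S_i^\sigma(x)\otimes Z_i^P(x)^\sigma=\hat Z_i(x)^\sigma .
\end{equation}
Apply this to $w\otimes\pi_0$. The right side is a Laurent polynomial and $Z_i^P(x)^\sigma\pi_0$ is a nonzero monomial, so $S_i^\sigma(x)w\in W[x,x^{-1}]$. Then \eqref{Zsplit} shows that $S_i^+(x)$ and $S_i^-(x)$ are inverse to each other.

Put $T_i=S_i^+(1)$. It is invertible, and $\hat T_i=T_i\otimes T_i^P$. With \eqref{hsum} this gives $\hat Z_i(x)=x^{h_i(0)}T_i\otimes Z_i^P(x)$, so $S_i^+(x)=x^{h_i(0)}T_i$. The relations for $\hat T_i\hat T_j$ and $\hat T_j^{-1}\hat h_i(n)\hat T_j$, together with the same relations on $P$, give the remaining relations of $\HH(\bar\dd)$ on $W$. Thus $W$ is an admissible $\HH(\bar\dd)$-module and $X_i^\sigma(x)=\Gamma_i^\sigma(x)$.
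\end{proof}

To make the answer explicit, introduce the matrices
$$G_0=I-K,\qquad G_n=I+(\gamma_{ij}(n))\quad(n\ge1).$$
The nontrivial relations of $\HH(\bar\dd)$ are
$$[h_i(n),h_j(-n)]=n(G_n)_{ij},\qquad[h_i(0),T_j]=(G_0)_{ij}T_j,\qquad T_iT_j=c_{ij}T_jT_i\ \ (i\ne j).$$
From now on $\T$ is the quantum torus given by the last of these. Let $\Lambda$ be a set of representatives for $\Z^l/G_0\Z^l$, and put
$$L_0=\{\alpha\in\Z^l\mid G_0\alpha=0\},\qquad\T_0=\mathrm{span}\{T^\alpha\mid\alpha\in L_0\}.$$
For $n\ne0$, let $\zz_n$ be the space of central elements in $\sum_i\C h_i(n)$, and choose a complement $\mathfrak h_n$. Note that $\dim\zz_n=l-\mathrm{rank}\,G_{|n|}$. Set
$$\zz_\pm=\bigoplus_{n\ge1}\zz_{\pm n},\qquad M=S\Big(\bigoplus_{n\ge1}\mathfrak h_{-n}\Big),\qquad\mathcal B=\T_0\otimes S(\zz_-)\otimes S(\zz_+).$$
Call a $\mathcal B$-module \emph{admissible} if each vector is killed by all but finitely many monomials in a homogeneous basis of $\zz_+$. If $F=1$, then $\mathcal B=\T_0$ and this condition is empty.

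\begin{thm}\label{structure}
Let $\dd$ be fermionic. The assignment
\begin{equation}\label{allmodules}
(\Omega_\lambda)_{\lambda\in\Lambda}\longmapsto\bigoplus_{\lambda\in\Lambda}M\otimes(\T\otimes_{\T_0}\Omega_\lambda),
\end{equation}
where $h_i(0)$ acts on $T^\alpha\otimes\Omega_\lambda$ as $(\lambda+G_0\alpha)_i$, is an equivalence from the category of $\Lambda$-indexed families of admissible $\mathcal B$-modules to the category of restricted $\A(\dd)$-modules. In particular:

{\rm(a)} The irreducible restricted modules are parametrized by triples consisting of an element of $\Lambda$, a linear form on $\zz_-$, and an isomorphism class of irreducible $\T_0$-modules.

{\rm(b)} All restricted modules are completely reducible if and only if $\det G_n\ne0$ for every $n\ge0$. In that case there are exactly $|\det(I-K)|$ irreducible ones.
\end{thm}

\begin{proof}
By Theorem \ref{bosonization} we may work with an admissible $\HH(\bar\dd)$-module $W$. The commutator pairs $\mathfrak h_n$ and $\mathfrak h_{-n}$ perfectly, so these spaces generate a Heisenberg algebra with Fock module $M$. We use the algebraic Stone-von Neumann theorem (see \cite[Lemma 9.13]{Kac}). It states that if each vector of $W$ is killed by all but finitely many monomials in the annihilation operators, then $W=M\otimes\Omega$, where $\Omega$ is the common kernel of these operators.

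The operators from $\zz_\pm$, the $h_i(0)$ and the $T_i$ commute with this Heisenberg algebra, so they act on $\Omega$. Let $\Omega_\mu$, $\mu\in\Z^l$, be the joint eigenspaces of the $h_i(0)$. Each is an admissible $\mathcal B$-module, and $T^\alpha$ maps $\Omega_\mu$ bijectively onto $\Omega_{\mu+G_0\alpha}$. Moreover, $\T$ is free over $\T_0$, with one basis element $T^\alpha$ for each class in $\Z^l/L_0\cong G_0\Z^l$. Hence
$$\T\otimes_{\T_0}\Omega_\lambda\cong\bigoplus_{\mu\in\lambda+G_0\Z^l}\Omega_\mu .$$
So $W\mapsto(\Omega_\lambda)_{\lambda\in\Lambda}$ is a quasi-inverse of \eqref{allmodules}.

On an irreducible $\mathcal B$-module the center acts by scalars, because $\mathcal B$ has countable dimension. Admissibility then says that $\zz_+$ acts as zero. This gives (a).

If all $G_n$ are invertible, then $\mathcal B=\C$ and $|\Lambda|=|\det G_0|$. Otherwise $\T_0\otimes S(\zz_-)$ is a domain that is not a division ring. Its regular module, with $\zz_+$ acting as zero, is then admissible and not completely reducible. This gives (b).
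\end{proof}

A \emph{grading} of a module is a decomposition $W=\bigoplus_mW(m)$ with $X_{i,n}^\sigma W(m)\subset W(m-n)$. Let $b\in\Z^l$ be the diagonal of $G_0$.

\begin{cor}\label{graded}
A nonzero $\N$-graded $\A(\dd)$-module exists if and only if $I-K$ is positive semidefinite. Every joint eigenvalue $\lambda$ of the $h_i(0)$ on such a module satisfies
\begin{equation}\label{weightcondition}
\alpha\cdot(2\lambda+b)=0\qquad\text{for all }\alpha\in L_0 .
\end{equation}
\end{cor}

\begin{proof}
On an $\N$-graded module, the coefficient of $x^n$ has degree $n$ in $J_i(x)$, hence also in $E_i(x)$, $E_i'(x)$ and $Z_i(x)$. So $T_i$ raises degrees by $\lambda_i+b_i$ on the eigenspace of $\lambda$. Put
$$d_\lambda(\alpha)=\tfrac12\alpha\cdot G_0\alpha+\tfrac12\alpha\cdot(2\lambda+b).$$
Since $d_\lambda(\alpha+\beta)=d_\lambda(\beta)+d_{\lambda+G_0\beta}(\alpha)$, the invertible operator $T^\alpha$ raises degrees by $d_\lambda(\alpha)$ on that eigenspace. Thus $d_\lambda$ is bounded below. This forces semidefiniteness and \eqref{weightcondition}.

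Conversely, let $G_0$ be positive semidefinite. We have $\alpha\cdot b\equiv\alpha\cdot G_0\alpha\pmod2$, and $L_0$ is a direct summand of $\Z^l$. So \eqref{weightcondition} has a solution $\lambda\in\Z^l$, which we may take in $\Lambda$. Then $d_\lambda$ is an integer-valued function on $\Z^l/L_0$ that is bounded below. Take $\Omega_\lambda=\T_0$ with $\zz_\pm$ acting as zero, and give $M$ its usual grading. Assigning the degree $\deg y+d_\lambda(\alpha)-\min d_\lambda$ to $y\otimes T^\alpha$ makes $M\otimes\T$ an $\N$-graded module.
\end{proof}

For the algebra of Jing and Nie we have $G_0=0$ and $G_n=1$ for $n\ge1$. This yields:

\begin{cor}\label{JingNie}
The category of restricted $\A$-modules is equivalent to that of $\Z$-graded vector spaces with a degree-preserving automorphism. Its irreducible objects are the pairwise non-isomorphic modules $L(n,\mu)=M$, for $(n,\mu)\in\Z\times\C^\times$, given by
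$$Y(x)=\mu x^nE(x)E'(x),\qquad Y^*(x)=\mu^{-1}x^{-n}E(x)^{-1}E'(x)^{-1}.$$
The module $L(n,\mu)$ admits an $\N$-grading exactly when $n=0$. The Verma module $M_\A(\mu)$ of \cite{LTW} is irreducible and isomorphic to $L(0,\mu)$.
\end{cor}

\begin{proof}
Here $\Lambda=\Z$ and $\mathcal B=\C[T,T^{-1}]$, and \eqref{weightcondition} says that $\lambda=0$. Only the last assertion needs more. The module $M_\A(\mu)$ is $\N$-graded and is generated by its degree zero space $\C v$, where $Y_0v=\mu v$. We have $h(n)v=0$ for $n\ge1$ by degree, and $h(0)=0$ by Corollary \ref{graded}. So $T$ has degree zero and $Tv=Y_0v=\mu v$. Hence $v$ generates $M\otimes\C v$.
\end{proof}

\begin{rmk}\label{HL}
For $l=1$ and $\dd=(-1,1,(1-\rho t)^{-1})$ with $\rho\ne1$, the relations \eqref{relation} are, up to normalization, those of the Hall-Littlewood vertex operators of \cite{J1}. Here $G_0=0$ and $G_n=1-\rho^n$. If $\rho$ is not a root of unity, the category of restricted modules is thus equivalent to that for $\A$. At a root of unity the irreducible modules have infinitely many further parameters.
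\end{rmk}

\section{Irreducible quantum vertex algebras and their braidings}

In this section we show that a nonzero $\phi$-coordinated module restricts the braiding severely. Throughout, $V$ is an irreducible weak quantum vertex algebra of countable dimension, and $W$ is a nonzero $\phi$-coordinated quasi $V$-module. We first carry non-degeneracy over from $V$ to $W$.

\begin{lem}\label{generic}
{\rm(a)} The map $V\otimes\C((x))\to\E(W)$, $v\otimes g\mapsto g(x)v(x)$, is injective.

{\rm(b)} If $a_1\otimes b_1,\dots,a_r\otimes b_r$ are linearly independent, then the maps $Y_W(Y(a_i,z)b_i,x)$ from $W$ to $W((x))((z))$ are linearly independent over $\mathbb F$.
\end{lem}

\begin{proof}
Suppose $\sum_ig_i(x)v^{(i)}(x)=0$. For $u\in V$ we get $\sum_ig_i(x_2)\<u(x_1)v^{(i)}(x_2)\>=0$. By \eqref{axiom}, $\sum_ig_i(x)Y_W(u_nv^{(i)},x)=0$ for all $n$. So the kernel in (a) is stable under all $u_n\otimes1$. If it were nonzero, it would contain some $\vac\otimes g\ne0$ by Lemma \ref{density}(a). This is impossible, as $W\ne0$.

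For (b), suppose $\sum_ig_i(x,z)Y_W(Y(a_i,z)b_i,x)=0$ with $g_i\in\mathbb F$. The coefficient of each power of $z$ is a finite sum to which (a) applies. Hence
$$\sum_ig_i(x,z)Y(a_i,z)b_i=0\quad\text{in }\big(V\otimes\C((x))\big)((z)).$$
Now take the coefficient of any power of $x$ and use Lemma \ref{density}(b).
\end{proof}

\begin{prop}\label{rational}
Suppose that \eqref{skew} holds in $V$ with linearly independent tensors $v^{(i)}\otimes u^{(i)}$. Then every $s_i(x)$ lies in $\C(e^x)$.
\end{prop}

\begin{proof}
Put $\Phi=\varepsilon\<u(x_1)v(x_2)\>$ and $\Phi_i=\varepsilon\<v^{(i)}(x_2)u^{(i)}(x_1)\>$. By \eqref{axiom} and \eqref{opposite},
$$\Phi=\sum_{i=1}^rs_i(-z)\Phi_i .$$
Also $\Phi_i=\theta(Y_W(Y(v^{(i)},z)u^{(i)},x))$, so the $\Phi_i$ are linearly independent over $\mathbb F$ by Lemma \ref{generic}(b). Therefore the vectors $(\xi(\Phi_iw))_i$, with $w\in W$ and $\xi\in W^*$, span $\mathbb F^r$. Choose $r$ of them that form a basis. All the elements $\xi(\Phi_iw)$ and $\xi(\Phi w)$ lie in the subfield $\varepsilon(\mathbb K)$. By Cramer's rule, so does $s_i(-z)$.

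Thus $s_i(-z)B(xe^z,x)=A(xe^z,x)$ for some $A,B\in\C[[x_1,x_2]]$ with $B\ne0$. Let $A_n,B_n$ be their homogeneous components of a degree $n$ for which $B_n\ne0$. The coefficient of $x^n$ gives $s_i(-z)=A_n(e^z,1)/B_n(e^z,1)$.
\end{proof}

Any relation \eqref{skew} can be rewritten with linearly independent tensors. So every pair of vectors of $V$ satisfies a relation \eqref{trig} on $W$. We use this to control products of three fields.

\begin{lem}\label{threepoint}
Assume that $W$ is a $\phi$-coordinated module. For $u,a,b\in V$, all large $k$, and all $w\in W$,
$$(x_0-x_1)^k(x_0-x_2)^k(x_1-x_2)^ku(x_0)a(x_1)b(x_2)w\in W((x_0,x_1,x_2)).$$
\end{lem}

\begin{proof}
The series is lower truncated in $x_1$ and $x_2$, since $(x_1-x_2)^ka(x_1)b(x_2)w\in W((x_1,x_2))$. Relation \eqref{trig} for the pair $u,a$ gives, for large $k$,
$$(x_0-x_1)^ku(x_0)a(x_1)=(x_0-x_1)^k\sum_jg_j(x_1/x_0)a^{(j)}(x_1)u^{(j)}(x_0),$$
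with $g_j(x_1/x_0)$ expanded in $\C((x_0/x_1))$. For large $k$, each $(x_0-x_2)^ku^{(j)}(x_0)b(x_2)w$ lies in $W((x_0,x_2))$. So the series is lower truncated in $x_0$ as well.
\end{proof}

Let $\zeta\in\C\setminus\{0,1\}$. The substitution $x_1=\zeta x$, $x_2=x$ is defined on $W((x_1,x_2))[(x_1-x_2)^{-1}]$. For a $\phi$-coordinated module $W$ we thus have a linear map
$$m_\zeta:V\otimes V\to\E(W),\qquad a\otimes b\mapsto\<a(x_1)b(x_2)\>\big|_{x_1=\zeta x,\ x_2=x}.$$

\begin{prop}\label{line}
If $W$ is a nonzero $\phi$-coordinated module, then $m_\zeta$ is injective for every $\zeta\ne0,1$.
\end{prop}

\begin{proof}
Let $\sum_ia_i\otimes b_i\in\ker m_\zeta$, $u\in V$ and $w\in W$. For large $k$ put
\begin{align*}
H(x_1,x_2)&=(x_1-x_2)^k\sum_ia_i(x_1)b_i(x_2)w,\\
G(x_0,x_1,x_2)&=(x_0-x_1)^k(x_0-x_2)^ku(x_0)H(x_1,x_2).
\end{align*}
Then $H\in W((x_1,x_2))$ and $H(\zeta x,x)=0$. By Lemma \ref{threepoint}, $G\in W((x_0,x_1,x_2))$. Looking at each power of $x_0$, we see that $G(x_0,\zeta x,x)=0$.

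On the other hand, \eqref{axiom}, applied to the coefficient of each power of $x_2$, shows that $G(x_1e^z,x_1,x_2)$ equals
$$(x_1e^z-x_1)^k(x_1e^z-x_2)^k(x_1-x_2)^k\sum_{i,n}Y_W(u_na_i,x_1)b_i(x_2)w\,z^{-n-1}.$$
The coefficient of each power of $z$ is a finite sum of elements of $W((x_1,x_2))[(x_1-x_2)^{-1}]$, expanded in $W((x_1))((x_2))$. So we may put $x_1=\zeta x$, $x_2=x$ term by term. We obtain
$$0=x^{3k}(\zeta e^z-\zeta)^k(\zeta e^z-1)^k(\zeta-1)^k\sum_nm_\zeta\Big(\sum_iu_na_i\otimes b_i\Big)w\,z^{-n-1}.$$
The factor in front is a nonzero element of $\mathbb F$. Hence $\ker m_\zeta$ is stable under all $u_n\otimes1$. If the kernel were nonzero, it would contain some $\vac\otimes b\ne0$ by Lemma \ref{density}(a). But $m_\zeta(\vac\otimes b)=b(x)$, which is nonzero by Lemma \ref{generic}(a).
\end{proof}

We can now locate the poles of the braiding.

\begin{thm}\label{obstruction}
Let $V$ be an irreducible weak quantum vertex algebra of countable dimension. Suppose that \eqref{skew} holds in $V$ with linearly independent tensors $v^{(i)}\otimes u^{(i)}$.

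{\rm(a)} If $V$ has a nonzero $\phi$-coordinated quasi module, then all $s_i(x)\in\C(e^x)$.

{\rm(b)} If $V$ has a nonzero $\phi$-coordinated module, then all $s_i(x)\in\C[e^x,e^{-x},(e^x-1)^{-1}]$.
\end{thm}

\begin{proof}
Part (a) is Proposition \ref{rational}. For (b), write $s_i(x)=g_i(e^x)$, and let $d(t)$ be the least common denominator of the $g_i(t)$. Suppose that $d(\zeta)=0$ for some $\zeta\ne0,1$. The numbers $(dg_i)(\zeta)$ are not all zero. Multiply \eqref{trig} by $d(x_2/x_1)$ and put $x_2=\zeta x$, $x_1=x$. The left side vanishes, so
$$m_\zeta\Big(\sum_i(dg_i)(\zeta)\,v^{(i)}\otimes u^{(i)}\Big)=0 .$$
This contradicts Proposition \ref{line}.
\end{proof}

\section{Quantum vertex algebras $\VQ$ and their $\phi$-coordinated modules}

In this section we connect the algebras $\A(\dd)$ with the quantum vertex algebras of Karel and Li, and we prove the main theorem.

Let $\mathbf Q(x)=(q_{ij}(x))$ be an $l\times l$ matrix over $\C[[x]]$ with $q_{ij}(x)q_{ji}(-x)=1$. Define $\kappa_{ij}^{\sigma\tau}$ by \eqref{kappa}, with $c_{ii}=q_{ii}(0)$. We quote the following from \cite[Section 4]{KL} (see also \cite{L2}).

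\begin{thm}\label{KLthm}
There is a weak quantum vertex algebra $\VQ$, generated by vectors $a_i^\sigma$, which is universal for the relations
\begin{equation}\label{additive}
Y(a_i^\sigma,x_1)Y(a_j^\tau,x_2)-q_{ij}(x_2-x_1)^{\sigma\tau}Y(a_j^\tau,x_2)Y(a_i^\sigma,x_1)=\kappa_{ij}^{\sigma\tau}x_2^{-1}\delta(x_1/x_2).
\end{equation}
It is either zero or irreducible.
\end{thm}

Being finitely generated, $\VQ$ has countable dimension. By Proposition \ref{skewprop}, in any nonlocal vertex algebra \eqref{additive} is equivalent to the pair of conditions
\begin{align}
Y(a_i^\sigma,z)a_j^\tau&=q_{ij}(-z)^{\sigma\tau}e^{z\D}Y(a_j^\tau,-z)a_i^\sigma,\label{A1}\\
Y(a_i^\sigma,z)a_j^\tau&\in\kappa_{ij}^{\sigma\tau}z^{-1}\vac+V[[z]].\label{A2}
\end{align}

Call a datum $\dd=(C,K,F)$ \emph{rational} if each $f_{ij}(t)$ is the expansion of a rational function with neither a zero nor a pole at $t=1$. The matrix $\mathbf Q(x)$ \emph{associated} to such a datum is given by
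\begin{equation}\label{associated}
q_{ij}(x)=g_{ij}(e^x),\qquad g_{ij}(t)=c_{ij}t^{k_{ij}}\frac{f_{ij}(t)}{f_{ji}(1/t)} .
\end{equation}
It satisfies $q_{ij}(x)q_{ji}(-x)=1$ and $q_{ii}(0)=c_{ii}$.

\begin{lem}\label{factorization}
Every matrix $\mathbf Q(x)$ as above with entries in $\C(e^x)$ is associated to a rational datum.
\end{lem}

\begin{proof}
Write $q_{ij}(x)=g_{ij}(e^x)$. Then $g_{ij}(t)g_{ji}(1/t)=1$, and $g_{ij}$ is regular and nonzero at $t=1$. For $i<j$, write $g_{ij}(t)=c_{ij}t^{k_{ij}}f_{ij}(t)$ with $f_{ij}(0)=1$, and put $c_{ji}=c_{ij}^{-1}$, $k_{ji}=k_{ij}$, $f_{ji}=1$.

For $i=j$, put $c_{ii}=g_{ii}(1)=\pm1$ and $\beta(t)=1+c_{ii}g_{ii}(t)$. Then $\beta(1)=2$ and $g_{ii}(t)=c_{ii}\beta(t)/\beta(1/t)$. Write $\beta(t)=\mu t^mf_{ii}(t)$ with $f_{ii}(0)=1$, and take $k_{ii}=2m$.
\end{proof}

We say that a $\phi$-coordinated quasi $\VQ$-module $W$ has \emph{type $F$} if, for some $k\in\N$ and all $i,j,\sigma,\tau$,
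$$(x_1-x_2)^kf_{ij}(x_2/x_1)^{-\sigma\tau}Y_W(a_i^\sigma,x_1)Y_W(a_j^\tau,x_2)\in\Hom(W,W((x_1,x_2))).$$
The case $\dd=(-1,1,1)$ of the next theorem is the main theorem of \cite{LTW}, and we follow the overall plan of its proof.

\begin{thm}\label{correspondence}
Let $\dd=(C,K,F)$ be a rational datum with associated matrix $\mathbf Q(x)$. The formulas
$$Y_W(a_i^+,x)=X_i^+(x),\qquad Y_W(a_i^-,x)=f_{ii}(1)X_i^-(x)$$
define an isomorphism between the category of restricted $\A(\dd)$-modules and that of $\phi$-coordinated quasi $\VQ$-modules of type $F$. If $F=1$, the latter is the category of all $\phi$-coordinated $\VQ$-modules.
\end{thm}

\begin{proof}
Put $\nu_i^+=1$, $\nu_i^-=f_{ii}(1)$, and $r_{ij}^{\sigma\tau}(t)=\nu_i^\sigma\nu_j^\tau f_{ij}(t)^{\sigma\tau}$. The number $r_{ij}^{\sigma\tau}(1)$ is nonzero, and it equals $1$ whenever $\kappa_{ij}^{\sigma\tau}\ne0$.

Let $W$ be a restricted $\A(\dd)$-module, and put $b_i^\sigma=b_i^\sigma(x)=\nu_i^\sigma X_i^\sigma(x)$. By Lemma \ref{Nform},
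\begin{equation}\label{twopoint}
\<b_i^\sigma(x_1)b_j^\tau(x_2)\>=\frac{r_{ij}^{\sigma\tau}(x_2/x_1)}{x_1-x_2}N_{ij}^{\sigma\tau}(x_1,x_2).
\end{equation}
In view of \eqref{associated}, relation \eqref{N1} is then equivalent to
\begin{equation}\label{exchange}
\<b_i^\sigma(x_1)b_j^\tau(x_2)\>=g_{ij}(x_2/x_1)^{\sigma\tau}\<b_j^\tau(x_2)b_i^\sigma(x_1)\> .
\end{equation}
The denominators in \eqref{twopoint} are cleared by a polynomial in $x_1/x_2$, and by $x_1/x_2-1$ if $F=1$. So $U=\{b_i^\sigma\}$ is quasi $\mathcal S_{trig}$-local, and it is $\mathcal S_{trig}$-local if $F=1$. Theorem \ref{generation} gives a weak quantum vertex algebra $\<U\>_e$ on which $Y_W$ is injective. By \eqref{exchange} and Lemma \ref{transfer}, the $b_i^\sigma$ satisfy \eqref{A1}. Applying $\varepsilon$ to \eqref{twopoint} gives
$$Y_W(Y(b_i^\sigma,z)b_j^\tau,x)=\frac{r_{ij}^{\sigma\tau}(e^{-z})}{x(e^z-1)}N_{ij}^{\sigma\tau}(xe^z,x),$$
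so \eqref{N2} yields \eqref{A2}. By universality there is a homomorphism $\VQ\to\<U\>_e$ with $a_i^\sigma\mapsto b_i^\sigma$. It makes $W$ a $\phi$-coordinated quasi module of type $F$, and a $\phi$-coordinated module if $F=1$.

Conversely, let $W$ be a $\phi$-coordinated quasi module of type $F$. Define $X_i^\sigma(x)$ by the formulas in the statement. Fix $i,j,\sigma,\tau$, and let $k\ge1$ be minimal such that $N_k=(x_1-x_2)^{k-1}N_{ij}^{\sigma\tau}$ lies in $\Hom(W,W((x_1,x_2)))$. By \eqref{axiom},
\begin{equation}\label{Nk}
r_{ij}^{\sigma\tau}(e^{-z})N_k(xe^z,x)=x^k(e^z-1)^kY_W(Y(a_i^\sigma,z)a_j^\tau,x).
\end{equation}
Suppose $k\ge2$. Then \eqref{A2} gives $N_k(x,x)=0$, so $N_k$ is divisible by $x_1-x_2$ in $\Hom(W,W((x_1,x_2)))$. Multiplication by $x_1-x_2$ is injective on $W((x_1))((x_2))$, so the quotient is $N_{k-1}$. This contradicts minimality.

Hence $k=1$, and putting $z=0$ in \eqref{Nk} gives \eqref{N2}. Now \eqref{twopoint} holds with $b_i^\sigma(x)=Y_W(a_i^\sigma,x)$. Relation \eqref{exchange} follows from \eqref{A1} and Lemma \ref{transfer}, and it gives \eqref{N1}. By Lemma \ref{Nform}, $W$ is a restricted $\A(\dd)$-module.

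Since the $a_i^\sigma$ generate $\VQ$, the two constructions are inverse to each other and preserve homomorphisms. Finally, every $\phi$-coordinated module has type $1$ by definition.
\end{proof}

Putting the three sections together, we arrive at the main theorem.

\begin{thm}\label{main}
Let $\mathbf Q(x)$ be any $l\times l$ matrix over $\C[[x]]$ with $q_{ij}(x)q_{ji}(-x)=1$.

{\rm(a)} $\VQ$ has a nonzero $\phi$-coordinated quasi module if and only if all $q_{ij}(x)\in\C(e^x)$.

{\rm(b)} $\VQ$ has a nonzero $\phi$-coordinated module if and only if $q_{ij}(x)=c_{ij}e^{k_{ij}x}$ with $c_{ij}\in\C^\times$ and $k_{ij}\in\Z$ for all $i,j$. In this case its $\phi$-coordinated modules are exactly the restricted $\A(C,K,1)$-modules.

{\rm(c)} In the case of {\rm(b)}, assume that all $c_{ii}=-1$. Let $\T_0$ be the subalgebra spanned by the $T^\alpha$ with $K\alpha=\alpha$ in the quantum torus defined by $T_iT_j=c_{ij}T_jT_i$ $(i\ne j)$. Then \eqref{allmodules} gives an equivalence
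$$\{\phi\text{-coordinated }\VQ\text{-modules}\}\ \simeq\prod_{\Z^l/(I-K)\Z^l}\{\T_0\text{-modules}\}.$$
All $\phi$-coordinated modules are completely reducible if and only if $\det(I-K)\ne0$. There are then exactly $|\det(I-K)|$ irreducible ones up to isomorphism.
\end{thm}

\begin{proof}
Suppose that there is a nonzero $\phi$-coordinated quasi module. Then $\vac\ne0$, so $\VQ$ is irreducible by Theorem \ref{KLthm}, and all $a_i^\sigma$ are nonzero by \eqref{A2}. Theorem \ref{obstruction} therefore applies to \eqref{A1}, and it gives $q_{ij}(x)\in\C(e^x)$.

If there is a nonzero $\phi$-coordinated module, the same theorem, for both values of $\sigma\tau$, shows that $q_{ij}(x)$ and $q_{ij}(x)^{-1}$ lie in
$$\C[[x]]\cap\C[e^x,e^{-x},(e^x-1)^{-1}]=\C[e^x,e^{-x}].$$
The units of this ring are the series $ce^{kx}$ with $c\in\C^\times$ and $k\in\Z$. This proves necessity in (a) and (b).

Sufficiency in (a) follows from Lemma \ref{factorization}, Corollary \ref{existence} and Theorem \ref{correspondence}. If $q_{ij}(x)=c_{ij}e^{k_{ij}x}$, then the condition $q_{ij}(x)q_{ji}(-x)=1$ says that $(C,K,1)$ is a datum, and $\mathbf Q(x)$ is associated to it. So the rest of (b) follows from Corollary \ref{existence} and Theorem \ref{correspondence}. Part (c) is now Theorem \ref{structure} with $F=1$.
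\end{proof}

In rank one, Theorem \ref{main} and Corollaries \ref{graded} and \ref{JingNie} give a complete list.

\begin{cor}
Let $q(x)\in\C[[x]]$ satisfy $q(x)q(-x)=1$ and $q(0)=-1$.

{\rm(a)} If $q(x)=-e^x$, so that $V_{q(x)}=V_{\tilde\A}$, the irreducible $\phi$-coordinated modules are the $L(n,\mu)$ with $(n,\mu)\in\Z\times\C^\times$.

{\rm(b)} If $q(x)=-e^{kx}$ with $k\in\Z$, $k\ne1$, every $\phi$-coordinated module is completely reducible, and there are $|k-1|$ irreducible ones. For $k\ge2$ none of these admits an $\N$-grading.

{\rm(c)} For every other $q(x)$, the only $\phi$-coordinated module is zero.
\end{cor}

\begin{rmk}
The datum of Remark \ref{HL} has $q(x)=(\rho-e^x)/(1-\rho e^x)$. For $\rho\ne0,\pm1$ this falls under (c). So a correspondence stated with $\phi$-coordinated modules would be empty here, and the quasi modules in Theorem \ref{correspondence} cannot be avoided.
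\end{rmk}

\begin{rmk}
When some $c_{ii}=1$, we have proved the existence criteria and the correspondence, but no classification. When $\T_0$ is noncommutative, Theorem \ref{main}(c) reduces the classification to that of $\T_0$-modules, which we do not pursue. We also do not know whether the conditions of Theorem \ref{obstruction} are sufficient for non-diagonal braidings.
\end{rmk}

\begin{thebibliography}{LTW2}

\bibitem[D]{D} C. Dong, Vertex algebras associated with even lattices, \emph{J. Algebra} 161 (1993), 245--265.

\bibitem[EK]{EK} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, V, \emph{Selecta Math. (N.S.)} 6 (2000), 105--130.

\bibitem[F]{F} I. Frenkel, Two constructions of affine Lie algebra representations and boson-fermion correspondence in quantum field theory, \emph{J. Funct. Anal.} 44 (1981), 259--327.

\bibitem[J1]{J1} N. Jing, Vertex operators and Hall-Littlewood symmetric functions, \emph{Adv. Math.} 87 (1991), 226--248.

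\bibitem[J2]{J2} N. Jing, Boson-fermion correspondence for Hall-Littlewood polynomials, \emph{J. Math. Phys.} 36 (1995), 7073--7080.

\bibitem[JKLT]{JKLT} N. Jing, F. Kong, H. Li and S. Tan, Deforming vertex algebras by vertex bialgebras, arXiv:2101.01464.

\bibitem[JN]{JN} N. Jing and B. Nie, Vertex operators, Weyl determinant formulae and Littlewood duality, \emph{Ann. Comb.} 19 (2015), 427--442.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KL]{KL} M. Karel and H. Li, Some quantum vertex algebras of Zamolodchikov-Faddeev type, \emph{Commun. Contemp. Math.} 11 (2009), 829--863; arXiv:0801.2901.

\bibitem[K1]{K1} F. Kong, Representations of quantum lattice vertex algebras, arXiv:2404.03552.

\bibitem[K2]{K2} F. Kong, Quantum affine vertex algebra at root of unity, arXiv:2604.04666.

\bibitem[Ko]{Ko} S. Ko\v zi\'c, On the quantum affine vertex algebra associated with trigonometric $R$-matrix, arXiv:1908.06517.

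\bibitem[LW]{LW} J. Lepowsky and R. Wilson, The structure of standard modules, I, \emph{Invent. Math.} 77 (1984), 199--290.

\bibitem[L1]{L1} H. Li, Nonlocal vertex algebras generated by formal vertex operators, \emph{Selecta Math. (N.S.)} 11 (2005), 349--397.

\bibitem[L2]{L2} H. Li, Constructing quantum vertex algebras, \emph{Internat. J. Math.} 17 (2006), 441--476.

\bibitem[L3]{L3} H. Li, $\phi$-coordinated quasi modules for quantum vertex algebras, \emph{Commun. Math. Phys.} 308 (2011), 703--741; arXiv:0906.2710.

\bibitem[L4]{L4} H. Li, $\phi$-coordinated modules for quantum vertex algebras and associative algebras, arXiv:1607.00608.

\bibitem[LTW]{LTW} H. Li, S. Tan and Q. Wang, Certain Clifford-like algebra and quantum vertex algebras, arXiv:1505.07165.

\bibitem[LTW2]{LTW2} H. Li, S. Tan and Q. Wang, Ding-Iohara algebras and quantum vertex algebras, arXiv:1706.03636.

\bibitem[NR]{NR} G. Necoechea and N. Rozhkovskaya, Generalized vertex operators of Hall-Littlewood polynomials as twists of charged free fermions, arXiv:1902.10049.

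\end{thebibliography}

\end{document}
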